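# Imprimitive permutation groups of rank 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which finite imprimitive permutation groups have rank 3, apart from twelve pairs (number of blocks, block size), all of degree at most 6561. Such a group is semiprimitive, and so known; or its kernel on the blocks satisfies a linear condition that makes rank 3 automatic; or it lies in one of three explicit families of soluble groups of degree $p^{2d}$ with $p\mid d$. The bound 6561 is sharp.

## 1. Introduction

All groups are finite. Let $G\le \mathrm{Sym}(\Omega)$ be transitive, with a system of $n\ge2$ blocks of size $m\ge 2$. Let $K$ be the kernel of the action on blocks, let $X=G/K$, and let $H$ be the group induced on a block by its stabiliser.

If $G$ has rank 3, the block system is unique and $X$ and $H$ are 2-transitive. If $X$ and $H$ are 2-transitive, then $G$ has rank 3 exactly when the stabiliser of two blocks $B,B'$ is transitive on $B\times B'$ (see [DGLPP]). The problem is to decide when this happens.

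### Previous results

The primitive groups of rank 3 were classified by Bannai, Foulser, Kantor, Liebler, Liebeck and Saxl (see [Li]). The best results in the imprimitive case are the following.

* Devillers, Giudici, Li, Pearce and Praeger [DGLPP, Theorem 1.1] settled the case where $H$ is almost simple, with socle $T$. A rank 3 group then contains $T^n$, or is quasiprimitive, or has $(n,m)=(2,6)$ or $(2,12)$. They left affine $H$ open.
* A transitive group is *semiprimitive* if every normal subgroup is transitive or semiregular. The semiprimitive groups of rank 3 were classified in stages in [DGLPP], [BDP] and [HLZ], and finally by Li, Yi and Zhu [LYZ].
* For affine $H$, Huang, Li and Zhu [HLZ, Theorem 2] obtained four classes. Class (A) consists of known semiprimitive groups. In class (B) there is a regular normal subgroup. In class (C) the pointwise stabiliser $K_{(B)}$ is transitive on $B'$, so rank 3 is automatic. In class (D) it is non-trivial and intransitive on $B'$. Classes (B) and (D) were not determined.
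* Within (B), Li, Liu, Yi and Zhu [LLYZ] treated the affine groups of characteristic $p$ whose point stabiliser has no non-trivial normal $p$-subgroup.

We prove the counterpart of [DGLPP, Theorem 1.1] for arbitrary $H$. Two kinds of group appear besides the semiprimitive ones.

### Standard groups

Suppose $X$ and $H$ are 2-transitive. Let $T$ be the socle of $H$ and put $L=K\cap T^n$. Call $G$ **standard** if $L$ projects onto $T\times T$ in some, hence every, pair of coordinates. Standard groups clearly have rank 3. For non-abelian $T$ the condition says that $T^n\le G$.

For $H=T{:}H_0$ affine, the standard groups are obtained as follows. Choose $\bar G\le H_0\wr X$ inducing $X$ on the set of coordinates and $H_0$ on each coordinate. Choose a $\bar G$-submodule $L\le T^n$ that projects onto two coordinates. Let $G/L$ be any complement to $T^n/L$ in $(T^n/L){:}\bar G$.

### Twisted groups

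Let $F=\mathbb F_q$, where $q=p^d$ and $p\mid d$. Define $s,\beta,D,A$ in one of three ways.

* **Type I.** $s=p$, $\ \beta(a,x)=\sum_{i=1}^{p-1}\frac1p\binom pi a^ix^{p-i}$, $\ D=F$ and $A=0$.
* **Type II.** $p=2$, and $\theta=2^h$ is such that $x\mapsto x^\theta$ has odd order greater than 1. Put $s=\theta+1$ and $\beta(a,x)=a^\theta x$. Let $D$ be the fixed field of $x\mapsto x^\theta$, and let $A=A_0=\{x\mapsto ax^\theta+a^\theta x: a\in F\}$.
* **Type III.** As in type II, with $d\equiv2 \pmod 4$ and $h=d/2+1$, but $A=A_0\oplus A_1$, where $A_1=\{x\mapsto cx^{\sqrt q}:c\in\mathbb F_{\sqrt q}\}$.

Fix $\kappa\in\{0,1\}$. Let $R$ and $\Gamma$ consist of the following permutations of $F\times F$:
$$R:\ (x,w)\mapsto (x+a,\ w+\kappa\beta(a,x)+\ell(x)+b)\qquad(a,b\in F,\ \ell\in A),$$
$$\Gamma:\ (x,w)\mapsto(\gamma x^\sigma,\ \gamma^s(w+cx^s)^\sigma)\qquad(\gamma\in F^*,\ c\in D,\ \sigma\in\mathrm{Aut}\,F).$$
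The function $\beta$ is a 2-cocycle, homogeneous of degree $s$. For $c\in D$, the function $c(x+a)^s-cx^s$ is a constant plus a member of $A$. Hence $R$ is a transitive group normalised by $\Gamma\cong(F^*\times D){:}\mathrm{Aut}\,F$.

Let $\Gamma$ act on $F^*\times D$ by $(x,\delta)\mapsto(\gamma x^\sigma,(\delta+c)^\sigma)$. A **twisted group** is a group $R{:}Y$, where $Y\le\Gamma$ is transitive on $F^*\times D$ and does not contain $D$.

*Twisted groups have rank 3.* The stabiliser of $(0,0)$ is $AY$. It is transitive on $\{0\}\times F^*$, because $x\mapsto x^s$ is bijective. The map
$$F^*\times F\to F^*\times D,\qquad (x,w)\mapsto (x,\mathrm{Tr}_{F/D}(w/x^s))\tag{1}$$
is $\Gamma$-equivariant. Its fibres are single points in type I and $A_0$-orbits otherwise. So $AY$ is also transitive on $F^*\times F$.

Twisted groups exist for all the parameters above. For example, define $Y$ by the condition $\mathrm{Tr}_{D/\mathbb F_p}(c)\equiv i \pmod p$, where $\sigma$ is $x\mapsto x^{p^i}$. Then $K$ is elementary abelian, is not semiregular, and has exactly $p$ orbits on $B\times B'$. So class (D) is infinite. (The first arXiv version of [HLZ] states that $K$ is a Frobenius group in class (D). These examples show otherwise, and we do not use that statement.)

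### Results

Let $\mathcal E$ consist of the twelve pairs
$$(2,6),\ (2,8),\ (2,12),\ (7,4),\ (15,8),\quad\text{and}\quad (n,n)\ \text{ for } n\in\{4,8,9,16,25,64,81\}.$$

**Theorem 1.** *Let $G$ be transitive with a system of $n\geq 2$ blocks of size $m\geq 2$, where $(n,m)\notin\mathcal E$. Then $G$ has rank 3 if and only if it is permutation isomorphic to a standard group, a twisted group, or one of the known semiprimitive groups of rank 3.*

**Corollary 2.** *Every rank 3 group of degree greater than 6561 is semiprimitive, standard or twisted. This fails in degree 6561.*

**Corollary 3.** *Let $M$ be an $\mathbb F_p$-space with $|M|>6561$. Suppose $G_0\le \mathrm{GL}(M)$ has two orbits on non-zero vectors and fixes a subspace $0<W<M$. Then either $O_p(G_0)$ is transitive on every coset $v+W\neq W$, or $M{:}G_0$ is twisted.*

Corollary 3 follows because here $L=W\times O_p(G_0)$, and the only semiprimitive example has degree 16 [LYZ].

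Two things are not done. We do not enumerate the finitely many groups with $(n,m)\in\mathcal E$. We also do not list the submodules that enter the standard construction; for $m=2$ these already include every binary code of dimension at least 2 with a 2-transitive group. The new proofs use the classification of 2-transitive groups, but no computer calculation.

### Quoted results

We use the list of almost simple 2-transitive groups [Ca, Table 7.4]. We also use the Hering–Huppert theorem [Li, Appendix 1]. It says that a group $H_0\le \mathrm{GL}_d(p)$ transitive on non-zero vectors satisfies one of the following.

1. $H_0\le\Gamma\mathrm L_1(p^d)$.
2. $p^d=q^a$, and $H_0$ has a normal subgroup $\mathrm{SL}_a(q)$ ($a\ge2$), $\mathrm{Sp}_a(q)'$ ($a\ge4$) or $G_2(q)'$ ($a=6$, $q$ even), acting naturally.
3. $H_0$ has a normal subgroup $Q_8$ ($p^d=5^2,7^2,11^2,23^2$), $2^{1+4}_-$ ($p^d=3^4$) or $\mathrm{SL}_2(5)$ ($p^d=3^4,11^2,19^2,29^2,59^2$).
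4. $(H_0,p^d)=(A_7,2^4)$ or $(\mathrm{SL}_2(13),3^6)$.

Such a group has the following properties. The first holds because it is a primitive linear group, and the others are read from the list.

* **(H1)** Normal subgroups act homogeneously, and abelian normal subgroups are cyclic.
* **(H2)** A non-cyclic abelian chief factor has order 4 or 16, and occurs only if $p^d$ is an odd square.
* **(H3)** If a non-trivial normal subgroup has trivial Fitting subgroup, its socle is simple and transitive on non-zero vectors. This socle is $\mathrm{SL}_a(q)$, or else $p=2$ and it is $\mathrm{Sp}_a(q)'$, $G_2(q)'$ or $A_7$.

We need two further facts.

* **(G)** Among the simple groups in (H3), only $\mathrm{SL}_3(2)$ and $\mathrm{SL}_4(2)$ have a proper subgroup of $p$-power index [Gu].
* **(C)** $H^1(\mathrm{SL}_a(q),\mathbb F_q^a)=0$ unless $a=2$ and $q>2$ is even, or $(a,q)=(3,2)$. In the last case it has order 2 [Be].

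## 2. Reduction to a configuration of subspaces

In §§2–7, $G$ has rank 3, is neither standard nor semiprimitive, and $(n,m)\notin\mathcal E$. We must show that $G$ is twisted.

By [DGLPP], $H=T{:}H_0$ is affine, say with $m=p^d$. Every intransitive normal subgroup of $G$ lies in $K$, so $K$ is not semiregular. A minimal normal subgroup of $G$ inside $K$ induces $T$ on each block. Hence $L$ induces the full translation group $T_x$ on each block $B_x$.

Dualising, each $U_x=T_x^*$ is a $d$-dimensional subspace of $L^*$, and these subspaces span $L^*$. The stabiliser of $x$ is transitive on the non-zero vectors of $U_x$. For $x\ne y$ put
$$E_{xy}=U_x\cap U_y,\qquad e=\dim E_{xy}.$$
The set $\mathcal O_{xy}$ of $L$-orbits on $B_x\times B_y$ is an affine space over $E_{xy}^*$. Since $G$ is not standard, $e>0$. Rank 3 says that

> $G_{xy}/L$ acts transitively on $\mathcal O_{xy}$ by affine maps.

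So its Sylow $p$-subgroups are transitive. Its normal subgroups have orbits of equal length, and in particular none of them has exactly one fixed point.

Suppose $E\le U_x\cap U_y\cap U_z$, and $\Delta\le G/L$ fixes $x,y,z$ and $E$. The quotient of $\mathcal O_{xy}$ with translation space $E^*$ defines a class $c_{xy}\in H^1(\Delta,E^*)$. This class vanishes exactly when $\Delta$ fixes a point of the quotient. The quotient is the difference of the affine spaces $B_y/E^\perp$ and $B_x/E^\perp$. So, with $c_{xx}=0$,
$$c_{xy}+c_{yz}=c_{xz}.\tag{2}$$

**Lemma 4.** *$K=L$ and $0<e<d$.*

*Proof.* Suppose $\bar K=K/L\ne1$. The $\bar K$-modules $U_x$ are homogeneous and meet pairwise, so they have the same kernel, which must be trivial. Thus $\bar K$ is a normal subgroup of $H_0$.

If its Fitting subgroup were non-trivial, it would be a $p'$-group with no non-zero fixed vector. It would then fix exactly one point of $\mathcal O_{xy}$. So by (H3), $\bar K$ has a simple transitive socle $S$, and all the $U_x$ coincide.

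Now $S$ has at most one fixed point on $\mathcal O_{xy}$, hence none. So $S$ has a proper subgroup of $p$-power index, and $c_{xy}\ne0$ in $H^1(S,U_x^*)$ for all $x\ne y$. By (G) and (C), $S=\mathrm{SL}_3(2)$ and this cohomology group has order 2. Then (2) forces $(n,m)=(2,8)$, which is excluded.

Thus $K=L$. If $e=d$, then $|K|=m$ and $K$ is semiregular. ∎

The group $X$ is transitive on the set $\mathcal U$ of non-zero vectors of $\bigcup U_x$. Let each of them lie in $k$ of the spaces $U_x$. Counting gives
$$(m-1)(k-1)=(n-1)(p^e-1),\qquad k|\mathcal U|=n(m-1).\tag{3}$$
The spaces $E_{xy}$ with $y\ne x$ are not all equal. So **a subgroup of $X_x$ that is transitive on the other blocks acts non-trivially on $U_x$.**

## 3. $X$ is not almost simple

Suppose that it is. We go through the list of 2-transitive groups.

### Groups of Lie rank one

Let $X$ be of type $\mathrm{PSL}_2(q)$, $\mathrm{PSU}_3(q)$, $\mathrm{Sz}(q)$ or $\mathrm{Ree}(q)$, acting naturally. Then $X_x=Q{:}X_{xy}$, where the unipotent radical $Q$ acts non-trivially on $U_x$.

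For even $q$, all chief factors of $X_x$ in $Q$ are non-cyclic, contrary to (H1). For odd $q$, the quotient $Q/\Phi(Q)$ is a non-cyclic chief factor, contrary to (H2), except in two cases.

* *$\mathrm{Ree}(3)$.* Here $n=28$ and $|X_x|=54$. So $p^e=2$ and $m=4$, and (3) gives $k=10$ and $k\mid84$.
* *$\mathrm{PSL}_2(q)$ with $q\ge5$ prime.* Here $X_x=q{:}c$ is faithful on $U_x$, and $q\le2c+1$. The group $Q$ spans a field of endomorphisms, on which the complement acts faithfully. So $p\mid c\mid d$, and $p^d-1$ divides $qc/p\le(2d+1)d/p$. This forces $p=2$ and $d\in\{2,4\}$. Then 3 divides $q$.

Both cases are contradictory.

### Projective spaces

Let $X$ have socle $\mathrm{PSL}(V)$, where $V=\mathbb F_q^a$ and $a\ge3$, acting on points. The elations with centre $x$ form a non-cyclic minimal normal subgroup of $X_x$. By (H1) they act trivially on $U_x$. Hence $E=E_{xy}$ depends only on the line $\ell=x+y$.

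First, $p\mid q$. For $a=3$, the points $x$ with $u\in U_x$ form a line for each $u\in\mathcal U$. So (3) gives $p^d-1=(q+1)(p^e-1)$. For $a\ge4$, the group $H_0$ has a normal subgroup that is a non-trivial quotient of $\mathrm{SL}_{a-1}(q)$, so $m=q^{a-1}$.

Choose a basis whose first two vectors span $x$ and $y$. The groups $O=1+\mathrm{Hom}(V/\ell,\ell)$ and $\Sigma=\mathrm{SL}(\ell)$ are generated by elations with centres on $\ell$, so they act trivially on $E$. For a suitable such basis, a Sylow $p$-subgroup of $X_{xy}$ lies in $O\Delta$. Here $\Delta=\mathrm{SL}_{a-2}(q)\langle\phi\rangle$, and $\phi$ is a field automorphism.

The group $\Delta$ fixes the $p+1$ points of the $\mathbb F_p$-subline of $\ell$. It commutes with $\mathrm{SL}_2(p)\le\Sigma$, which is 2-transitive on those points. So the classes in $H^1(\Delta,E^*)$ attached to pairs of distinct points of the subline are all equal. By (2) they vanish. Thus $\Delta$ fixes a point of $\mathcal O_{xy}$, and $O$ is transitive on $\mathcal O_{xy}$.

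Now take the classes for $O$. They are homomorphisms $c_{xy}:O\to E^*$, and are surjective for $x\neq y$. Put $c_x=\sum_{z\in\ell}c_{xz}$. By (2),
$$c_x-c_y=(q+1)c_{xy}=c_{xy}.$$
Also $c_x$ is $\Sigma_x$-invariant. If $q>2$ then $[O,\Sigma_x]=O$, so every $c_x$ vanishes, a contradiction. Hence $q=2$.

The cases $a=3,4$ give $(n,m)=(7,4),(15,8)$, which are excluded. For $a\ge5$, the module $T_x$ is $V/x$ or its dual. So the $\mathrm{SL}_{a-2}(2)$-module $E^*$ is $V/\ell$ or trivial. It is therefore not a quotient of $O\cong (V/\ell)^*\oplus(V/\ell)^*$, a contradiction.

### The remaining actions

In all other cases $X_x$ is almost simple, with socle of index at most 2. Since $m\ge4$, we have $H_0\cong X_x$. Compare with (H3), noting that neither $M_{10}$ nor $S_8$ embeds in $\mathrm{GL}_4(2)$. One possibility is $X=A_7$ with the excluded pair $(15,8)$. Otherwise $m=16$, and either $X$ has socle $A_n$ with $6\le n\le9$, or $X=\mathrm{PSL}_2(11)$ with $n=11$.

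For $n=7,8,9$, an element of order 5 in $X_{xy}$ is irreducible on $U_x$. This is impossible, as it fixes $E_{xy}$.

For $n=6,11$, the space $U_x$ is the natural $\mathrm{SL}_2(4)$-module. An element $g\in X_{xy}$ of order 3 acts on it without non-zero fixed vectors, so $e=2$. This excludes $n=11$, where $|X_{xy}|=6$.

For $n=6$ we get $k=2$. So $U_z=E_{zx}\oplus E_{zy}$ for all $z\neq x,y$, and $L^*=U_x+U_y$. Then $A_5\le X_x$ acts trivially on the 2-dimensional space $L^*/U_x\cong U_y/E_{xy}$, whereas $g$ does not. This is a contradiction.

## 4. Affine $X$: the characteristic and the degree

Now $X=V{:}X_0$, and we index the blocks by $V$.

**Lemma 5.** *$V$ is a $p$-group.*

*Proof.* Suppose not. Then $V$ lifts to $\tilde V\le G$, and $G=LN$ with $N=N_G(\tilde V)$. Use $\tilde V$ to identify all blocks with $B_0$. The diagonal of $B_x\times B_y$ is $N_{xy}$-invariant, so it meets every $L$-orbit. This has three consequences.

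First, $N\cap L=C_L(\tilde V)$ is trivial, since otherwise it would be transitive on the diagonal. Second, $N_0\cong X_0$ fixes no point of $B_0$. Third, no $v\in V\setminus\{0\}$ fixes a non-zero $u\in U_0$. Otherwise $(b,b')\mapsto u(b'-b)$ would be constant on the $L$-orbits in $B_0\times B_v$ and zero on the diagonal. So $V$ is semiregular on $\mathcal U$, and $k\mid m-1$ by (3).

If the group induced by $N_0$ on $B_0$ contains the translations, apply (H2) to $X_0$. It gives $m\in\{4,16\}$, with $n$ an odd square.

Otherwise the induced group is isomorphic to $H_0$. It has no fixed point, so its Fitting subgroup is trivial. Its socle is then as in (H3), and is also a composition factor of a transitive linear group in another characteristic. So it is $A_5$, $A_6$ or $\mathrm{SL}_3(2)$. Then $m\in\{8,16\}$, and again $n$ is an odd square.

In both cases $8\mid n-1$, so $8\mid k-1$ by (3). But $k>1$ divides 3, 7 or 15. ∎

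Identify all $T_x$ with the $X_0$-module $W=T_0$, using $V$. Choose an origin in each block. Then $\Omega=V\times W$, and the elements of $G$ have the form
$$(x,w)\mapsto(gx+a,\ gw+\eta(x)),\qquad g\in X_0,\ a\in V .$$
The group $L$ is a translation-invariant space of functions $V\to W$. The $p$-group $V$ has non-zero fixed vectors on $L$, so $L$ contains the constant functions $W$. It also has non-zero fixed vectors on $L/W$, so $L$ contains a non-zero additive map.

Put
$$W_v=\{f(v)-f(0):f\in L\}.$$
Then $\mathcal O_{xy}$ is an affine space over $W/W_{y-x}$. In particular **$W_v\ne W$**.

For $0\neq u\in U_0=W^*$, the set $\{v:u\in U_v\}$ is the group of common periods of the functions $u\circ f$ with $f\in L$. So $k$ is a power of $p$. Now note that
$$(p^i-1)(p^j-1)\ \text{ has base-}p\text{ digit sum }(p-1)\max(i,j)\qquad(i,j\ge1).\tag{4}$$
This follows from $z(p^j-1)=(z-1)p^j+(p^j-z)$ for $1\le z\le p^j$. Applying (4) to (3), and using $e\ne d$, we get
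$$n=m=p^d.$$

We record two tools.

**(T1)** Suppose $g\in X_0$ fixes $x\ne y$ and acts trivially on a quotient of $W/W_{y-x}$. Let $(x,w)\mapsto(gx,gw+\eta(x))$ be a lift of $g$. Then $g$ acts on the corresponding quotient of $\mathcal O_{0,y-x}$ as translation by $\eta(y)-\eta(x)$. Indeed, this is its action on the quotient of $\mathcal O_{xy}$, and in $X$ it commutes with translation by $x$.

**(T2)** Suppose a $p$-element $g\in X_0$ normalises a $p'$-group $Z\le X_0$. By the Frattini argument, some lift $\tilde g$ normalises a lift of $Z$. Then $\tilde g^{|g|}\in L$ is a $Z\langle g\rangle$-equivariant function. We combine this with the fact that an affine action of $\langle g\rangle$ has a fixed point if its linear part is a free module.

## 5. $X_0$ is one-dimensional

Suppose $X_0\not\le\Gamma\mathrm L_1(p^d)$. We have $p\mid|X_0|$ and $n\notin\{4,8,9,16,25,64,81\}$. So either $X_0=\mathrm{SL}_2(13)$ with $n=3^6$, or $X_0$ has a quasisimple normal subgroup $S=\mathrm{SL}_a(q)$, $\mathrm{Sp}_a(q)$ or $G_2(q)$, with $V=F^a$ and $F=\mathbb F_q$.

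In the latter case $S$ acts non-trivially on $W$. By the Hering–Huppert theorem, $W$ is the $\mathbb F_pS$-module $V$ twisted by an automorphism of $S$. This gives the cases 5.1–5.3.

### 5.1. $S=\mathrm{Sp}_4(q)$ with $q$ even, and $W$ is the graph twist of $V$

By Steinberg's tensor product theorem [St], including its form for special isogenies, the modules $V^\sigma\otimes_F W^{\sigma'}$ with $\sigma,\sigma'\in\mathrm{Aut}\,F$ are simple and pairwise non-isomorphic. So a non-zero submodule of $\mathrm{Hom}_{\mathbb F_2}(V,W)$ contains all $\sigma$-semilinear maps for some $\sigma$. Since $L$ contains a non-zero additive map, $W_v=W$. This is a contradiction.

### 5.2. $S=\mathrm{SL}_a(q)$ with $a\ge3$, and $W=V$

Here $W_v\le Fv$, because $W_v$ is invariant under $S_v=O{:}\mathrm{SL}_{a-1}(q)$. Consider the quotient of $\mathcal O_{0v}$ over $V/Fv$. The normal subgroup $S_v$ of $X_{0v}$ has at most one fixed point there, hence none. The group $O$ acts by translations, through an $S_v$-homomorphism $\tau_v:O\to V/Fv$.

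If $\tau_v=0$, then (G) and (C) give $(a,q)=(4,2)$, which is excluded. So $O\cong(V/Fv)^*$ is isomorphic to $V/Fv$, and $a=3$.

Write $\rho_{v,y}(x)=x+\det(v,y,x)v$. By Schur's lemma and $S$-equivariance, $\tau_v(\rho_{v,y})=cy+Fv$, with $c\in F^*$ independent of $v$. Since $\rho_{\lambda v,y}=\rho_{v,\lambda^2y}$, we get $\tau_{\lambda v}=\lambda^{-2}\tau_v$. By (T1), $\tau_{\lambda v}$ is additive in $\lambda$, where $\tau_0=0$. This forces $q\in\{2,4\}$. So $n\in\{8,64\}$, which is excluded.

### 5.3. $W\cong V^*=\mathrm{Hom}(V,\mathbb F_p)$

In a suitable basis, a Sylow $p$-subgroup of $X_0$ is $P=(P\cap S)\langle\phi\rangle$, where $\phi$ is a field automorphism. It fixes a vector $v$ that spans the fixed $F$-space of $P\cap S$.

Also $P$ fixes some non-zero $u\in W^*$ that annihilates $W_v$. Choose the $S$-isomorphism $W^*\to V$ so that $u\mapsto v$. It is then $P$-equivariant too. So $W=V^*$ as an $SP$-module, and $W_y\le y^\perp$ for all $y$.

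Thus $\langle f(y)-f(x),y-x\rangle=0$ for all $f\in L$. If $f(0)=0$, this gives $\langle f(x),y\rangle=-\langle f(y),x\rangle$. Hence every $f\in L$ is affine.

For $y\neq0$, the action on the quotient of $\mathcal O_{0y}$ over $W/y^\perp=\mathbb F_p$ gives a homomorphism $\tau_y:(SP)_y\to\mathbb F_p$. Put $\tau_0=0$. We have $\tau_v(P)\ne0$, and $\tau_{hy}(hgh^{-1})=\tau_y(g)$ for $h\in SP$. By (T1),
$$\tau_{y-x}(g)=\langle\eta(y)-\eta(x),\,y-x\rangle\qquad(x,y\in C_V(g)).\tag{5}$$
Put $Q_g(y)=\tau_y(g)$ for $y\in C_V(g)$. This function has two properties.

**(a)** $Q_g(-y)=Q_g(y)$ and $Q_g(x+y)+Q_g(x-y)=2Q_g(x)+2Q_g(y)$.

To see this, apply (5) to the sides and diagonals of the parallelogram $0,x,y,x+y$.

**(b)** If $p=2$ and $g$ is an involution with $C_V(g)=[V,g]$, then $Q_g$ is a quadratic form.

Indeed, on $C_V(g)$ the affine function $\tilde g^2\in L$ equals $(1+g)\eta$. The kernel of $1+g$ on $W$ is $C_V(g)^\perp$. So $\eta$ is affine on $C_V(g)$ modulo $C_V(g)^\perp$, and (b) follows from (5).

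*We claim that $\tau_v(S_v)=0$.* For the values of $n$ under consideration, $S_v$ is perfect unless $S=\mathrm{SL}_3(3)$, or $S=\mathrm{SL}_2(q)$ with $q=7$ or $q\ge11$. In $\mathrm{SL}_3(3)$, an element negating $v$ inverts $S_v/S_v'\cong C_3$, and (a) gives the claim.

In $\mathrm{SL}_2(q)$, let $g_c(x)=x+c\det(v,x)v$. Write $\tau_v(g_c)=\mathrm{Tr}(\mu c)$, where Tr is the absolute trace, and suppose $\mu\ne0$. By equivariance, $Q_{g_c}(\lambda v)=\mathrm{Tr}(\mu c\lambda^{-2})$ for all $c$.

* If $p$ is odd, (a) gives $(\lambda+1)^{-2}+(\lambda-1)^{-2}=2\lambda^{-2}+2$ for all $\lambda\ne0,\pm1$. That is, $(\lambda^2+1)(\lambda^4-3\lambda^2+1)=0$. So $q\le9$, and $\lambda=2$ excludes $q=7$.
* If $q=2^f$, the function $\lambda^{q-3}$ has degree $f-1$ over $\mathbb F_2$. So (b) gives $q\le8$.

This proves the claim. Therefore $\tau_v(\phi)\ne0$, and in particular $q$ is not prime.

Suppose $q>4$. Apply (T2) to $\phi$ and the diagonal torus of $S$. The function $\tilde\phi^{|\phi|}$ induces an affine map $Fv\to W/(Fv)^\perp\cong F$. By equivariance it has the form $\lambda v\mapsto c\lambda^{-1}$, $0\mapsto0$, and so $c=0$. Since $W/(Fv)^\perp$ is a free $\langle\phi\rangle$-module, $\tilde\phi$ has fixed points on both $B_0/(Fv)^\perp$ and $B_v/(Fv)^\perp$. Thus $\tau_v(\phi)=0$, a contradiction.

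If $q=4$, then each $\tau_y$ with $y\neq 0$ is the restriction of the non-trivial homomorphism $SP/S\to\mathbb F_2$. By (b), $Q_\phi$ is an anisotropic quadratic form on $\mathbb F_2^a$. So $a=2$ and $n=16$, which is excluded.

### 5.4. $X_0=\mathrm{SL}_2(13)$ and $n=3^6$

Here $X_{0v}=\langle g\rangle$ has order 3, so $e=1$. There are 91 subgroups of order 3 and $728=8\cdot91$ non-zero vectors. So $g$ has 2-dimensional fixed spaces on $V$ and $W$, and both are free $\langle g\rangle$-modules.

Let $L_0=\{f\in L:f(0)=0\}$. The point stabiliser $L_0.X_0$ does not split over $L_0$, since a lift of $g$ of order 3 would fix a point of $B_0\times B_v$. Hence $H^2(X_0,L_0)\ne0$.

We next bound $\dim L$. Choose $x_1,x_2,\ldots\in V$ independently and uniformly at random. For this paragraph only, put $W_0=W$. If $f\in L$ vanishes at $x_1,\dots,x_{j-1}$, then $f(x_j)\in\bigcap_{i<j}W_{x_j-x_i}$. So almost surely
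$$\dim L\le\sum_j\dim\bigcap_{i<j}W_{x_j-x_i}.$$
For fixed $j$, the spaces being intersected are distributed as the kernels of independent uniform linear functionals. When such kernels are intersected successively, the expected time spent in dimension $i$ is $(1-3^{-i})^{-1}$. Taking expectations gives
$$\dim L\le\sum_{i=1}^6\frac{i}{1-3^{-i}}<22.$$
So $\dim L_0\le15$.

We use the following facts in characteristic 3 [Bu]. The principal block of $X_0$ has simple modules $1$ and $13$. Their projective covers are the uniserial module $P(1)=1|13|1$ and a module $P(13)$ of dimension 27. Non-zero projective $\mathrm{PSL}_2(13)$-modules have dimension at least 12.

Since $H^1(X_0,\mathbb F_3)=H^2(X_0,\mathbb F_3)=0$, the module $L_0$ has a composition factor $13$. Its other factors have total dimension at most 2, so they are trivial. Hence the central involution acts trivially, which means that every $f\in L_0$ is odd. Applying this to $f(x+a)-f(a)$ gives $f(a+x)+f(a-x)=2f(a)$, so $f$ is additive.

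Thus $L_0\le\mathrm{Hom}(V,W)$. This is a projective module of dimension 36, with fixed space of dimension at most 1. A summand $P(13)$ would leave a projective complement of dimension 9. So $L_0$ is $P(1)$ or its radical. Both have $H^2=0$, a contradiction.

## 6. The one-dimensional case: a monomial in $L$

Now $V=F=\mathbb F_q$, where $q=p^d\notin\{4,16,64\}$, and $X_0\le\Gamma\mathrm L_1(q)$. Put
$$Z=X_0\cap F^*,\qquad N=|Z|,\qquad t=(q-1)/N,\qquad \lambda=\lceil\log_pt\rceil .$$
Let $X_0/Z$ be generated by $x\mapsto\gamma x^{p^j}$, with $j\mid d$. The stabiliser $X_{0,1}$ has order $d/(jt)$, so $pjt\mid d$.

The generator is transitive on $F^*/Z$. So each prime divisor of $t$ divides $p^j-1$, and so does 4 if $4\mid t$. It follows that
$$d\ge10\lambda\quad\text{unless}\quad(q,t)=(3^6,2),\ (2^{12},3)\text{ or }(2^{36},9).\tag{6}$$
For odd $p$, use $t\ge2\lambda$, and note that $(p,j)=(3,1)$ forces $t\le2$. For $p=2$ and $t>1$, use $d\ge4t$ and check $t=3,5,7,9$ directly.

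By Zsigmondy's theorem, $p^d-1$ has a primitive prime divisor $\rho$. Since $\rho>d$, the Sylow $\rho$-subgroup of $X_0$ lies in $Z$. It acts non-trivially, hence irreducibly, on $W$. So we may take $W=F$, with $z\in Z$ acting as $z^s$ for some $s$. Each element of $X_0$ is then semilinear on $W$, with the same field automorphism as on $V$.

Let $\langle g\rangle$ be the Sylow $p$-subgroup of $X_{0,1}$. By Galois descent and the normal basis theorem, $W$ is a free $\langle g\rangle$-module. Apply (T2) to $g$ and the normal $p$-complement of $X_0$. The function $f=\tilde g^{|g|}\in L$ is $X_0$-equivariant. It is non-zero, because $g$ fixes no point of $\mathcal O_{01}$. Hence $f$ is a bijection, and $\gcd(s,N)=1$.

**Proposition 6.** *After a semilinear change of coordinate on $W$, we have $f(x)=x^s$. Either $s=p$, or $p=2$ and $s=\theta+1$, where $x\mapsto x^\theta$ is an automorphism of odd order greater than 1.*

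For $t=1$ this follows from the theorem of Charpin and Kyureghyan on monomials with a linear structure [CK]. We give a direct proof for all $t$. The eigenvalue method goes back to G. Higman [Hi].

### 6.1. Digit vectors

Every function $F\to F$ is uniquely a polynomial in the variables $x_a=x^{p^a}$, $a\in\mathbb Z/d$, of degree less than $p$ in each. Its exponents are digit vectors $\mathbf k=(k_a)$. Such a vector has *degree* $\sum k_a$ and *value* $[\mathbf k]=\sum k_ap^a$. Write $\varepsilon_a$ for the unit vectors and $\xi$ for the shift $\varepsilon_a\mapsto\varepsilon_{a+1}$. The exponents of $f$ have value $s$ modulo $N$.

Let $N'\mid q-1$ with $(q-1)/N'\le p^{\lambda'}$ and $\lambda'\geq1$. Then **distinct digit vectors that are congruent modulo $N'$ differ in every window of $\lambda'$ cyclically consecutive positions.** Otherwise, after a shift, their values would differ by at most $p^{d-\lambda'}-1<N'$.

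Consequently, if $d>2r\lambda'$, then $N'$ has the following property.

> $(S_r)$ Two sums of at most $r$ powers of $p$ that are congruent modulo $N'$ are congruent modulo $q-1$.

By (6), $N$ always has $(S_2)$. It has $(S_4)$ unless $(q,t)=(3^6,2)$ or $(2^{12},3)$.

For $p=2$, $N$ always has $(S_3)$. Indeed, for $(2^{12},3)$ a counterexample would give, after a shift, a multiple of $1365$ of the form $\sum_{i=0}^5\pm4^i$ with mixed signs. This is impossible.

### 6.2. Moves

A *move* is a triple $(i,a,b)$ in $\mathbb Z/d$, with $a\ne b$, such that
$$s(p^i-1)\equiv p^b-p^a\pmod N .$$
Then $i\ne0$, and by $(S_2)$ the index $i$ determines $a$ and $b$. Let $\mathcal A$ be the set of all $a$ that occur in moves. Changing the coordinate on $W$ by a field automorphism shifts all the $a$ and $b$ simultaneously.

Fix $u\ne0$ with $\mathrm{Tr}(uW_1)=0$. For every $\varphi\in L$, the function $\mathrm{Tr}(u\varphi)$ has period 1.

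**Lemma 7.** *Let $L'\le L$ be $Z$-invariant, and let $\mathcal K$ be the set of exponents of largest degree occurring in members of $L'$. If $\mathbf k\in\mathcal K$ and $k_a>0$, then there is a move $(i,a,b)$ with $\mathbf k-\varepsilon_a+\varepsilon_b\in\xi^i\mathcal K$.*

*Proof.* Consider the $F$-span of the tuples $(\varphi^{p^i})_{i\in\mathbb Z/d}$, for $\varphi\in L'$. It is invariant under the operators $(\varphi_i(x))\mapsto(z^{-sp^i}\varphi_i(zx))$, for $z\in Z$. So it is spanned by common eigenvectors. Choose one in which $\varphi_0$ involves $x^{\mathbf k}$.

The exponents of $\varphi_i$ are congruent to $[\mathbf k]+s(p^i-1)$ modulo $N$, so different $\varphi_i$ share no exponent. The sum $\psi=\sum u^{p^i}\varphi_i$ has period 1. Hence the coefficient of $x^{\mathbf k-\varepsilon_a}$ in $\psi(x+1)-\psi(x)$ vanishes. So some $\varphi_i$ has an exponent $\mathbf k-\varepsilon_a+\varepsilon_b$ with $b\ne a$. ∎

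Let $\mathcal S$ be the set of exponents of $\mathrm{Tr}(uf)$. It consists of all shifts of exponents of $f$. Order digit vectors componentwise.

**Lemma 8.** *Suppose some member of $\mathcal S$ is greater than $\mathbf l$. Then the members greater than $\mathbf l$ cannot all have the form $\mathbf l+\varepsilon_a+\varepsilon_b$ with $a\ne b$ in one fixed 3-set.*

*Proof.* Otherwise the Hasse derivative of $\mathrm{Tr}(uf)$ of order $\mathbf l$ is a non-constant function
$$\alpha_1x_bx_c+\alpha_2x_ax_c+\alpha_3x_ax_b+\text{constant}.$$
It has period 1. So $\alpha_i+\alpha_j=0$ for $i\ne j$, and $\alpha_1+\alpha_2+\alpha_3=0$. Then every $\alpha_i$ vanishes, a contradiction. ∎

### 6.3. Proof of Proposition 6

Apply Lemma 7 with $L'=\langle f\rangle$.

**Step 1: $|\mathcal K|=1$.** Suppose not. Then $t>1$, and the common degree is at least 3 by $(S_2)$. The set $\mathcal A$ contains the supports of two distinct congruent vectors, so it meets every window of length $\lambda$. Hence
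$$d/\lambda\le|\mathcal A|<d.$$
In particular $(q,t)\ne(3^6,2)$.

Call a move *plus* if $b=a+i$, *minus* if $a=b+i$, and *exotic* otherwise. A plus move gives $s\equiv p^a\pmod\rho$, so all plus moves have the same $a$. A minus move gives $s\equiv-p^b\pmod\rho$, so all minus moves have the same $b$. We normalise this $b$ to be 0. The minus moves are then the triples $(i,i,0)$ with $0\ne i\in J$, where
$$J=\{i:(s+1)(p^i-1)\equiv0 \bmod N\}$$
is a subgroup of $\mathbb Z/d$.

Put $o=d/|J|$ and $N'=N/\gcd(N,p^o-1)$, so that $s\equiv-1\pmod {N'}$. We claim that
$$\text{every move is minus, and }N'\text{ has }(S_3).\tag{7}$$

First let $q\ne2^{12}$, so that $N$ has $(S_4)$. Write $\bar i=\min(i,d-i)$ for $0<i<d$. Two moves $(i,a,a+r)$ and $(i',a',a'+r')$ give
$$p^a(p^r-1)(p^{i'}-1)\equiv p^{a'}(p^{r'}-1)(p^i-1)$$
modulo $N$, and hence modulo $q-1$. For each side, take the smaller of the digit sums of that residue and its negative. By (4), we get $\max(\bar r,\bar i')=\max(\bar r',\bar i)$.

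If both moves are exotic, this forces $\bar i=\bar i'$ or $\bar r=\bar r'$. The second equality implies the first, by $(S_2)$ and $\gcd(s,N)=1$. So there are at most two exotic moves, and $|\mathcal A|\le|J|+2$. By (6), and since $|J|$ divides $d$, we get $|J|\ge8$.

For $N'$ we may take $\lambda'=\lambda+o\le d/9+d/8<d/4$. So $N'$ has $(S_2)$. Every move satisfies $1+p^a\equiv p^b+p^i\pmod{N'}$, and is therefore minus. Thus $\mathcal A=J\setminus\{0\}$. This set misses $2o-1$ consecutive positions, so $2o\le\lambda$. If $d\ge10\lambda$, then $6\lambda'\le9\lambda<d$. If $(q,t)=(2^{36},9)$, then $(q-1)/N'\le27$ and we may take $\lambda'=5$. This proves (7) for $q\ne2^{12}$.

Now let $q=2^{12}$, so $N=1365$. If $|\mathcal A|=6$, two members of $\mathcal K$ would have disjoint supports of size 3, contrary to $(S_3)$. So $|\mathcal A|\ge7$.

For $i=1,\dots,6$, the values of $\gcd(2^i-1,N)$ are $1,3,7,15,1,21$. So an exotic move has $\{\bar i,\bar r\}=\{1,5\}$. Among the seven or more moves, one has $\bar i\in\{2,3,6\}$. It shows that $s$ is a power of 2 modulo 65. As $\pm31$ are not such powers, there is no exotic move. Hence $|J|\ge|\mathcal A|\ge7$, so $J=\mathbb Z/12$ and $N'=N$. This gives (7).

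Take $\mathbf k\in\mathcal K$. If $k_a\ge2$, then $\xi^{-a}(\mathbf k-\varepsilon_a+\varepsilon_0)\in\mathcal K$ has a non-zero digit at $0\notin\mathcal A$, which is impossible. So we can choose distinct $a,a'$ in the support of $\mathbf k$. Put $\mathbf l=\mathbf k-\varepsilon_a-\varepsilon_{a'}$.

If $\mathbf l+\mathbf y\in\mathcal S$ with $\mathbf y\geq0$, then $\mathbf y$ has degree at most 2. Since $s\equiv-1\pmod{N'}$, for some $i$ we have
$$[\mathbf y]+p^i\equiv1+p^a+p^{a'}\pmod{N'}.$$
By $(S_3)$, $\mathbf y+\varepsilon_i=\varepsilon_0+\varepsilon_a+\varepsilon_{a'}$. This contradicts Lemma 8.

**Step 2: the unique $\mathbf k\in\mathcal K$ has at most two non-zero digits.** View $\mathbf k$ as an element of $\mathbb Z[\xi]/(\xi^d-1)$. For each $a$ in its support, Lemma 7 gives a move with
$$(\xi^i-1)\mathbf k=\xi^b-\xi^a.\tag{8}$$
Take two such equations, with $a\ne a'$, and eliminate $\mathbf k$. We obtain an equality of multisets
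$$\{b+i',\,a,\,a'+i,\,b'\}=\{a+i',\,b,\,b'+i,\,a'\}.$$
It forces $a=b'+i$ and $a'=b+i'$, and then either $b=b'$ or $i+i'=0$.

Suppose the support has at least three elements. The pairs with $i+i'=0$ form a matching, and its complement is connected. So all the $b$ agree, and we normalise them to be 0. Then $i=a$. By (8), $\mathbf k+\varepsilon_0$ is invariant under the subgroup $J$ generated by the support. Therefore $\mathbf k=\mathbf 1_J-\varepsilon_0$, with $|J|\ge4$.

For $a\in J$, let $\alpha_a\ne0$ be the coefficient of $x^{\mathbf 1_J-\varepsilon_a}$ in $\mathrm{Tr}(uf)$. Periodicity gives $\alpha_a+\alpha_{a'}=0$ for all $a\ne a'$. So $p=2$.

Put $o=d/|J|$ and $\mathbf l=\mathbf 1_J-\varepsilon_0-\varepsilon_o-\varepsilon_{2o}$. By Lemma 8, some $\mathbf l+\varepsilon_c$ lies in $\mathcal S$. So $[\mathbf l]+2^c\equiv2^i[\mathbf k]\pmod N$ for some $i$. Multiplication by $2^o-1$ kills $[\mathbf 1_J]$ and gives
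$$(2^o-1)(2^c+2^i-1-2^o-2^{2o})\equiv0\pmod N.$$
The left side is a difference of two sums of three powers of 2. So the congruence holds modulo $q-1$. Hence
$$2^c+2^i\equiv1+2^o+2^{2o}+\nu[\mathbf 1_J]\pmod{q-1}$$
for some $0\le\nu\le2^o-2$. The right side is less than $q-1$ and has at least three non-zero digits in base $2^o$. This is a contradiction.

**Step 3.** Comparing sums of squares of digits in $\xi^i\mathbf k=\mathbf k-\varepsilon_a+\varepsilon_b$ gives $k_b=k_a-1$. So the least positive digit is 1. A second digit greater than 1 would have its position fixed by the shift $\xi^i$ belonging to that least digit, which is impossible.

So $\mathbf k=\varepsilon_a$ or $\varepsilon_a+\varepsilon_{a'}$ with $a\neq a'$. By $(S_2)$, $f$ is a monomial. Finally, $x^{p^h+1}$ is bijective only if $p=2$ and $d/\gcd(d,h)$ is odd. ∎

Since $f=x^s$ is equivariant, the element $x\mapsto\gamma x^\sigma$ of $X_0$ acts on $W$ as $w\mapsto\gamma^sw^\sigma$.

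## 7. The one-dimensional case: identifying $G$

**Lemma 9.** *$L=W\oplus A\oplus Cx^s$ for some additive subgroup $C\le F$, where $s$ and $A$ are of type I, II or III.*

*Proof.* If $s=p$, the moves are $(i,1,i+1)$. By Lemma 7, the only exponent of largest degree in $L$ is a multiple $r\varepsilon_1$, and $(r-1)\varepsilon_1+\varepsilon_{i+1}=r\varepsilon_{i+1}$ for some $i\neq0$. So $r=1$, and we have type I.

Now let $s=2^h+1$. Then $d\ge10$, and both $d$ and $h$ are even. A field automorphism of $W$ replaces $h$ by $-h$, so we may assume $h\ne d/2-1$. By $(S_3)$, a move satisfies
$$2^i+2^{i+h}+2^a\equiv1+2^h+2^b\pmod{q-1}.$$
If there is no carry, the solutions are $(h,0,2h)$ and $(-h,h,-h)$.

If there is a carry, the right side has digit set $\{1,h\}$ or $\{0,h+1\}$. The left side has one of these sets shifted by $i$. As $h-1\not\equiv\pm(h+1)\pmod d$, the two sets are the same and are invariant under the shift. This gives one further move, $(d/2,d/2,0)$, and only when $h=d/2+1$. Call this the *special case*.

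Thus $\mathcal A=\{0,h\}$, or $\{0,h,d/2\}$ in the special case. The largest degree in $L$ is at least 2. Suppose an exponent of that degree involves $d/2$. By Lemma 7 it must be $\varepsilon_{d/2}+\varepsilon_h$, and then $\varepsilon_{d/2}+\varepsilon_1$ occurs too. This is impossible, since $1\notin\mathcal A$.

So every member of $L$ is a multiple of $x^s$ plus an affine map. By Maschke's theorem and $(S_2)$, we have $L=W\oplus A\oplus Cx^s$, where $A$ is the set of additive members of $L$. Taking differences of $f$ shows that $A_0\le A$. By Lemma 7, $A\le Fx\oplus Fx^\theta$, with an extra summand $Fx^{\sqrt q}$ in the special case.

The first two summands are simple $Z$-modules of dimension $d$. The submodules of the third are its $\mathbb F_{\sqrt q}$-subspaces, since $z$ acts on it as $z^{1+\sqrt q}$ and $(S_2)$ holds. Because $W_1\ne F$, the space $A$ contains none of the three summands. So either $A=A_0$, or we are in the special case and $A=A_0\oplus c\,\mathbb F_{\sqrt q}\,x^{\sqrt q}$ with $c\neq0$.

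In the latter case $D=\mathbb F_4$. Then $W_1$ contains the hyperplane $\{a+a^\theta:a\in F\}+\mathbb F_2=\ker\mathrm{Tr}$, and so equals it. Hence $\mathrm{Tr}(c\,\mathbb F_{\sqrt q})=0$, which gives $c\in\mathbb F_{\sqrt q}$. ∎

**The normal subgroup $R$.** Lift $Z$ to a point stabiliser $G_\omega$, where $\omega\in B_0$. Let $\hat V$ be the preimage of $V$ in $G$. Put $L_1=W\oplus A=[L,Z]$, and note that $[L,V]\le L_1$.

So $\hat V/L_1$ is a central extension of $V$ by the trivial $Z$-module $C$. Its commutator map vanishes, because $p^a+p^b\not\equiv0\pmod N$. By coprime action,
$$\hat V/L_1=C\times R/L_1,\qquad\text{where } R/L_1=[\hat V/L_1,Z].$$
Since $\hat VZ$ is normal in $G$, so is $R$.

We claim that $R/W$ is elementary abelian. This is clear in type I. In the other types, squaring gives a $Z$-equivariant quadratic map $V\to A$, $v\mapsto\alpha_v$. By $(S_2)$ it has the form
$$\alpha_v(x)=\mu vx^\theta+(\mu v)^\theta x+\nu v^{1+\sqrt q}x^{\sqrt q},$$
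with $\nu=0$ in type II. For $y,y'\in R$ we have $[y^2,y']=[[y,y'],y]$, because $L_1$ is elementary abelian. So
$$\alpha_v(v')=(\alpha_{v+v'}+\alpha_v+\alpha_{v'})(v)=\nu\,(vv'^{\sqrt q}+v^{\sqrt q}v')\,v^{\sqrt q}.$$
The coefficient of $v'^\theta$ gives $\mu=0$. The coefficient of $v'$ then gives $\nu=0$. This proves the claim.

**Coordinates.** Let $R_0/W$ be a $Z$-invariant complement to $L_1/W$ in $R/W$. Then $R_0$ is regular on $\Omega$. It is a central extension of $V$ by $W$, with $Z$-invariant class in $H^2(V,W)$.

For $p=2$ this class is determined by the squaring map, which is $\kappa v^s$ for some $\kappa\in F$, by $(S_2)$. For odd $p$ the commutator map vanishes, since $p^a+p^b\not\equiv p\pmod N$. The class is then determined by the $p$-th power map, which is a multiple of $v^p$. In all cases the class is that of $\kappa\beta$ for some $\kappa\in F$.

The isomorphisms from $R_0$ to the extension defined by $\kappa\beta$ that are the identity on $V$ and $W$ form an affine space over $\mathrm{Hom}(V,W)$. So one of them is $Z$-equivariant. Hence we can choose origins in the blocks so that $Z$ acts as $(x,w)\mapsto(zx,z^sw)$ and $R$ is given by the formula of §1, for now with $\kappa\in F$.

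In types II and III, replacing $w$ by $w+cx^s$ changes $\kappa$ by $c+c^\theta$. Since $F=D\oplus\{c+c^\theta:c\in F\}$, we may assume $\kappa\in D$.

**The complement.** Put $Y=N_{G_\omega}(Z)$. It contains $Cx^s$, so $G=RY$ by the Frattini argument. Each element of $Y$ has the form
$$(x,w)\mapsto(\gamma x^\sigma,\gamma^s(w+\eta(x))^\sigma),$$
with $\eta$ equivariant under $Z$. Put $\kappa'=\kappa^{\sigma^{-1}}$. Since the element normalises $R$, for every $a$ the function
$$x\mapsto\eta(x+a)-\eta(x)+(\kappa-\kappa')\beta(a,x)$$
lies in $L_1$.

* In type I, this makes $(\kappa-\kappa')\beta$ a coboundary. So $\kappa'=\kappa$, and $\eta$ is additive. Hence $\eta=cx^p$.
* In types II and III, it shows that $\eta$ has degree at most 2, so $\eta=cx^s$. The condition then reads $c+c^\theta=\kappa+\kappa'\in D$. So $\kappa'=\kappa$ and $c\in D$.

Thus $Y\le\Gamma$, and $\kappa$ is fixed by every $\sigma$ that occurs. In type III, the involution in $X_{0,1}$ acts non-trivially on $D=\mathbb F_4$, so $\kappa\in\{0,1\}$. In types I and II, if $\kappa\ne0$, we replace $w$ by $w/\kappa$ to make $\kappa=1$.

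Finally, $G_\omega=AY$ is transitive on $F^*\times F$. Under the map (1), $A_0$ acts trivially on $F^*\times D$. In type III, $A_1$ only adds elements of $\mathbb F_2$ to the second coordinate, and $x^s\in Y$ already adds 1. So $Y$ is transitive on $F^*\times D$. It does not contain $D$, because $W_1\ne F$.

Hence $G$ is twisted. The converse was shown in §1, so Theorem 1 is proved. ∎

## 8. The bound 6561 is sharp

Let $M=(\mathbb Z/9)^2\otimes(\mathbb Z/9)^2$. Give it the symplectic form $(\ ,\ )$ that is the tensor product of the determinant and the dot product. Take $\mathrm{SL}_2(3)\le\mathrm{SL}_2(\mathbb Z/9)$ on the first factor, and the group $D_8$ of signed permutation matrices on the second.

Let $P$ be the normaliser of $Q_8\otimes D_8=2^{1+4}_-$ in $\mathrm{Sp}(M)$. By the Frattini argument and Schur's lemma, reduction modulo 3 maps $P$ isomorphically onto $2^{1+4}_-.A_5\le\mathrm{Sp}_4(3)$. This group is transitive on non-zero vectors. Put
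$$A=\{1+3\ell:\ (\ell x,x)\equiv0 \bmod 3\text{ for all }x\in M\},\qquad G=M{:}AP.$$
The cosets of $3M$ are 81 blocks of size 81, and $K=3M\times A$. For $v\notin3M$, the group $A$ has three orbits on $v+3M$. They are distinguished by the value of $(\,\cdot\,,v)$.

An element $g\in\mathrm{SL}_2(3)$ of order 3 fixes, modulo 3, some vector $v_0\not\equiv0$. If $\det(gv_0,v_0)=0$, then $g$ is triangular in a suitable basis, with a unit $b$ off the diagonal. Then $g^3$ has off-diagonal entry $3b\ne0$, which is false. So $g\otimes1\in P$ permutes the three $A$-orbits on $v_0\otimes(1,0)+3M$ transitively.

Thus $G$ has rank 3 and degree 6561. It is not standard, and it is not semiprimitive since $K$ is not semiregular. It is insoluble, so it is not twisted. This completes the proof of Corollary 2. ∎
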